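\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\IE}{{\rm IE}}
\newcommand{\rmm}{{\rm m}}
\newcommand{\htop}{h_{\rm top}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks

\begin{document}

\title{Bohr chaoticity, induced actions, and Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action of an amenable group on a compact metrizable space is Bohr chaotic if every nontrivial bounded weight correlates with some observable along some orbit. We show that an action of a torsion-free amenable group by affine maps of a compact metrizable group is Bohr chaotic exactly when its entropy is positive. This settles the problem, left open by Fan, Schmidt and Verbitskiy, of which principal algebraic $\Zb^d$-actions are Bohr chaotic. Behind it is a description of the IE group in terms of Sidon sets. We also show that an arbitrary action of a torsion-free amenable group has positive entropy exactly when the induced action on probability measures is Bohr chaotic. The proofs pass between combinatorial independence and averages over probability measures, using a lemma of Li and Liu in one direction.
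\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{S-introduction}

Consider a continuous action of a countably infinite amenable group $\Gamma$ on a compact metrizable space $X$. Fix a left F{\o}lner sequence $(F_n)$ in $\Gamma$ whose cardinalities increase strictly; for $\Gamma=\Zb^d$ we take $F_n=\{0,\dots,n-1\}^d$. A {\it weight} is a bounded function $w:\Gamma\to\Cb$, and it is {\it nontrivial} if $\limsup_{n}|F_n|^{-1}\sum_{s\in F_n}|w_s|>0$. The action is {\it Bohr chaotic} if for every nontrivial weight $w$ there are a continuous function $f$ on $X$ and a point $x\in X$ with
$$\limsup_{n\to\infty}\frac{1}{|F_n|}\Big|\sum_{s\in F_n}w_sf(sx)\Big|>0.$$
This property is the extreme opposite of the orthogonality predicted by Sarnak's conjecture. It was introduced for single maps by Fan, Fan, Ryzhikov and Shen \cite{FFRS}, and for $\Zb^d$-actions by Fan, Schmidt and Verbitskiy \cite{FSV}.

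Bohr chaotic $\Zb^d$-actions have positive topological entropy \cite{FFRS, FSV}, but the converse is false. Downarowicz and Serafin constructed subshifts of positive entropy which are orthogonal to the M\"obius function \cite{DS}, and no uniquely ergodic map is Bohr chaotic \cite{FFRS}. In the other direction, a map is Bohr chaotic if it has a horseshoe \cite{FFRS} or the specification property \cite{Tal}, and recently Hou, Lin and Tian showed that a semi-horseshoe suffices \cite{HLT}.

For algebraic actions one may expect entropy to be the only obstruction. This was confirmed for affine maps of tori in \cite{FFRS}, and for principal algebraic $\Zb$-actions in \cite{FSV}. For $d\ge 2$, Fan, Schmidt and Verbitskiy proved that a principal algebraic $\Zb^d$-action of positive entropy is Bohr chaotic provided that it has summable homoclinic points. The homoclinic points serve to produce a dissociate set of characters along a subgroup of finite index, on which a Riesz product is then built. They left open whether this hypothesis can be removed. It is a real restriction: the action defined by an irreducible Laurent polynomial has no nonzero summable homoclinic point when the zero set of the polynomial in the unit torus has dimension $d-1$ \cite{LSV}. An example with positive entropy is $3-u_1-u_1^{-1}-u_2-u_2^{-1}$.

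In this work we solve the problem, for all algebraic actions of all torsion-free amenable groups. We do so by studying the induced action on the space $\cM(X)$ of Borel probability measures on $X$. We call a continuous function $f:X\to\Rb$ {\it fully independent} if there is a $\kappa>0$ such that for every map $\sigma:\Gamma\to\{\pm1\}$ some $\nu\in\cM(X)$ satisfies
\begin{align} \label{E-full}
\sigma(s)\int_X f(sx)\,d\nu(x)\ge\kappa\quad\text{for all } s\in\Gamma.
\end{align}
In the language of local entropy theory, the whole group $\Gamma$ is an independence set in $\cM(X)$ for the two half-spaces $\{\nu:\pm\nu(f)\ge\kappa\}$. An action on a compact group is {\it affine} if each $s\in\Gamma$ acts as a continuous automorphism followed by a translation. Our first main result is the following.

\begin{theorem} \label{T-Bohr main}
Assume that $\Gamma$ is torsion-free. For an affine action of $\Gamma$ on a compact metrizable group $X$, the following are equivalent:
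\begin{enumerate}
\item $\htop(X)>0$.
\item Some continuous function on $X$ is fully independent.
\item $\Gamma\curvearrowright X$ is Bohr chaotic.
\end{enumerate}
\end{theorem}

The group $X$ need not be abelian, and there is no assumption of expansiveness, of finite generation or of finite entropy. One function $f$ and one constant serve all weights (Lemma~\ref{L-full to Bohr}). The assumption on torsion cannot be dropped (Example~\ref{E-torsion}).

Write $R_d=\Zb[u_1^{\pm1},\dots,u_d^{\pm1}]$. The principal action defined by $g\in R_d$ is the action of $\Zb^d$ on the Pontryagin dual $X_g$ of $R_d/gR_d$.

\begin{corollary} \label{C-principal}
For any $d\ge 1$ and any nonzero $g\in R_d$, the following are equivalent:
\begin{enumerate}
\item The logarithmic Mahler measure of $g$ is positive.
\item $\Zb^d\curvearrowright X_g$ is Bohr chaotic.
\item The monomials have pairwise distinct images in $R_d/gR_d$, and these images form a Sidon set.
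\end{enumerate}
\end{corollary}

Part (3) of Corollary~\ref{C-principal} is an instance of a general phenomenon. Local entropy theory locates the entropy of an action by means of the IE-pairs of Kerr and Li \cite{KL07} (see Section~\ref{SS-IE}). For an action by automorphisms, the points which form an IE-pair with the identity make up the {\it IE group} $\IE(X)$ of Chung and Li \cite{CL}. The work of Glasner and Weiss \cite{GW} and of Kerr and Li \cite{KL05, KL07} shows that a function separates an IE-pair exactly when a part of its orbit with positive density is equivalent to the standard basis of $\ell_1$. We show that for an irreducible representation one can use the entire orbit. The representations therefore fall into two sharply separated classes.

\begin{theorem} \label{T-Sidon main}
Let $\Gamma$ act on a compact metrizable group $X$ by automorphisms, and let $\pi$ be an irreducible unitary representation of $X$.
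\begin{enumerate}
\item If $\pi$ is nontrivial on $\IE(X)$, then the class of $\pi$ has finite stabilizer in $\Gamma$, and its orbit is a Sidon set.
\item If $\pi$ is trivial on $\IE(X)$, then for every $\varepsilon>0$ there is a $\delta>0$ such that, for all large $n$, the proportion of maps $\psi:F_n\to\{\pm1\}$ with
$$\max_{x\in X}\Big\|\sum_{s\in F_n}\psi(s)\pi(sx)\Big\|>\varepsilon|F_n|$$
is at most $e^{-\delta|F_n|}$.
\end{enumerate}
In particular, the converse of (1) holds.
\end{theorem}

Our construction also tells how many points correlate with a given sign pattern. Up to constants in the exponent, the answer is the same as for independent random variables, and it is uniform over all finite subsets of $\Gamma$.

\begin{theorem} \label{T-deviation}
Assume that $\Gamma$ is torsion-free. Consider an affine action with positive entropy on a compact metrizable group $X$, with Haar probability measure $\rmm$. Then there are a fully independent function $f$ and a $C\ge1$ such that
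$$t^2e^{-Ct^2|F|}\le\rmm\Big(\Big\{x:\sum_{s\in F}\sigma(s)f(sx)\ge t|F|\Big\}\Big)\le Ce^{-t^2|F|/C}$$
for every nonempty finite $F\subseteq\Gamma$, every $\sigma:F\to\{\pm1\}$ and every $0<t\le 1/C$.
\end{theorem}

We return to actions on arbitrary compact metrizable spaces. Bauer and Sigmund showed that a map of positive entropy induces a map of infinite entropy on $\cM(X)$ \cite{BS}, while Glasner and Weiss showed that zero entropy passes from $X$ to $\cM(X)$ \cite{GW}. Bohr chaoticity follows the same dichotomy.

\begin{theorem} \label{T-induced main}
Assume that $\Gamma$ is torsion-free. For any continuous action of $\Gamma$ on a compact metrizable space $X$, the following are equivalent:
\begin{enumerate}
\item $\htop(X)>0$.
\item For some continuous $f:X\to\Rb$, the function $(x,y)\mapsto f(x)f(y)$ is fully independent for the diagonal action on $X^2$.
\item $\Gamma\curvearrowright X^2$ is Bohr chaotic.
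\item $\Gamma\curvearrowright\cM(X)$ is Bohr chaotic.
\end{enumerate}
\end{theorem}

For instance, a homeomorphism whose Cartesian square is orthogonal to the M\"obius function has zero entropy. By the examples in \cite{DS}, one cannot replace the square by the homeomorphism itself.

Our approach is related to the paper of Li and Liu \cite{LL}, who proved that the IE-tuples of $\cM(X)$ form the closed convex hull of those of $X$. They use the convexity of $\cM(X)$ to translate independence into inequalities for averages, and a new combinatorial lemma to translate back. We use a similar correspondence in both directions. Their lemma gives part (2) of Theorem~\ref{T-Sidon main}, and all the implications from Bohr chaoticity to positive entropy. In the other direction, we average the points which witness independence, and so spread an independence set of small density over all of $\Gamma$. The resulting measures correlate, at every site, with a random sign pattern. When $X$ is a group these measures can be convolved, and this allows us to replace the random pattern by a prescribed one.

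The last step is an adaptation of the convolution arguments of Drury \cite{Drury} and Rider \cite{Rider} for Sidon sets. For abelian $X$, part (1) of Theorem~\ref{T-Sidon main} can also be obtained from an entropy criterion of Pisier \cite{Pisier83} (see Remark~\ref{R-Pisier}). The Riesz product in the proof of Theorem~\ref{T-induced main} is of the kind used by Pisier for tensor squares of orthonormal systems \cite{Pisier17}.

The paper is arranged as follows. Section~\ref{S-prelim} collects facts about IE-pairs and compact groups. The correspondence between independence and averages is set up in Section~\ref{S-averages}. Section~\ref{S-algebraic} treats actions on compact groups, and contains the proofs of Theorems~\ref{T-Bohr main}, \ref{T-Sidon main} and \ref{T-deviation} and of Corollary~\ref{C-principal}. Theorem~\ref{T-induced main} is proved in Section~\ref{S-induced}.

\section{Preliminaries} \label{S-prelim}

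The group $\Gamma$ and the sequence $(F_n)$ are as in Section~\ref{S-introduction}, and $\cF(\Gamma)$ is the family of nonempty finite subsets of $\Gamma$. The space $C(X)$ consists of the real-valued continuous functions on $X$, with the supremum norm. Taking real and imaginary parts, we see that such functions suffice in the definition of Bohr chaoticity. We write $f\circ s$ for the function $x\mapsto f(sx)$, and $\nu(f)$ for the integral of $f$ against $\nu$.

For a finite set $F$, the symbol $\Eb_\psi$ denotes the uniform average over $\psi\in\{\pm1\}^F$. For $z\in\Rb^F$ and $A\subseteq F$ we put $z^A=\prod_{t\in A}z_t$, with $z^\emptyset=1$. The Walsh coefficients of a matrix-valued function $\Phi$ on $\{\pm1\}^F$ are $\widehat\Phi(A)=\Eb_\psi\,\psi^A\Phi(\psi)$.

\subsection{IE-pairs} \label{SS-IE}

Let $\Gamma$ act continuously on a compact metrizable space $X$, and let $A_+,A_-\subseteq X$. A set $J\subseteq\Gamma$ is an {\it independence set} for $(A_+,A_-)$ if $\bigcap_{s\in J'}s^{-1}A_{\sigma(s)}\neq\emptyset$ whenever $J'\subseteq J$ is finite and nonempty and $\sigma:J'\to\{\pm1\}$. Subsets and right translates of independence sets are independence sets. Let $\varphi(F)$ be the largest size of an independence set contained in $F$. The {\it independence density} of $(A_+,A_-)$ is $\inf_{F\in\cF(\Gamma)}\varphi(F)/|F|$. A pair $(x_+,x_-)\in X^2$ is an {\it IE-pair} if $(U_+,U_-)$ has positive independence density for all neighborhoods $U_\pm$ of $x_\pm$. The set of IE-pairs is denoted by $\IE_2(X)$.

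We shall use the following facts \cite[page 287 and Theorem 12.19]{KL16}.

\begin{theorem} \label{T-IE basic}
\leavevmode
\begin{enumerate}
\item \label{i-limit} The independence density equals $\lim_n\varphi(F_n)/|F_n|$.
\item \label{i-closed} $\IE_2(X)$ is closed and $\Gamma$-invariant.
\item \label{i-exists} If $A_+$ and $A_-$ are closed and $(A_+,A_-)$ has positive independence density, then $A_+\times A_-$ contains an IE-pair.
\item \label{i-entropy} $\htop(X)>0$ if and only if there is an IE-pair off the diagonal.
\end{enumerate}
\end{theorem}

\subsection{Actions on compact groups} \label{SS-groups}

Let $X$ be a compact metrizable group with identity $e_X$ and Haar probability measure $\rmm$. An affine action has the form $sx=a_s\alpha_s(x)$, where $a_s\in X$ and $\alpha$ is an action by continuous automorphisms, called the {\it linear part}. For a bi-invariant compatible metric on $X$, the distance from $sx$ to $sy$ equals that from $\alpha_s(x)$ to $\alpha_s(y)$. Hence the two actions have the same topological entropy.

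For an action by automorphisms we put
$$\IE(X)=\{x\in X:(x,e_X)\in\IE_2(X)\}.$$
This set is $\Gamma$-invariant. It is in fact a closed normal subgroup \cite{CL}, but we need only the following part of that theory.

\begin{lemma} \label{L-IE group}
For an action by automorphisms, $(x_+,x_-)\in\IE_2(X)$ implies $x_+x_-^{-1}\in\IE(X)$. Thus $\htop(X)>0$ if and only if $\IE(X)$ contains a point other than $e_X$.
\end{lemma}
\begin{proof}
Let $V_+$ and $V_-$ be neighborhoods of $x_+x_-^{-1}$ and $e_X$ respectively. Choose neighborhoods $U_\pm$ of $x_\pm$ with $U_+U_-^{-1}\subseteq V_+$ and $U_-U_-^{-1}\subseteq V_-$. Let $J$ be a finite independence set for $(U_+,U_-)$ and let $\sigma:J\to\{\pm1\}$. There are $y,y'\in X$ with $sy\in U_{\sigma(s)}$ and $sy'\in U_-$ for all $s\in J$. Then $s(yy'^{-1})\in V_{\sigma(s)}$ for all $s\in J$. So $J$ is an independence set for $(V_+,V_-)$, which proves the first assertion. The second follows from Theorem~\ref{T-IE basic}.\eqref{i-entropy}.
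\end{proof}

\subsection{Sidon sets} \label{SS-Sidon}

For a complex matrix $c$ we write $\|c\|$ for the operator norm and $\|c\|_1$ for the trace norm. Let $\Lambda$ be a set of pairwise inequivalent irreducible unitary representations of $X$, all of the same dimension. Then $\Lambda$ is a {\it Sidon set} if there is a constant $K$ with
\begin{align} \label{E-Sidon}
\sum_{\pi\in\Lambda}\|c_\pi\|_1\le K\max_{x\in X}\Big|\sum_{\pi\in\Lambda}\tr(c_\pi\pi(x))\Big|
\end{align}
for every finitely supported family of matrices $(c_\pi)$. This depends only on the equivalence classes of the representations. For abelian $X$ it is the usual notion for sets of characters. We refer to \cite{HR} for Sidon sets, the Peter--Weyl theorem and the Schur orthogonality relations.

\section{Independence and averages} \label{S-averages}

In this section $\Gamma$ acts continuously on a compact metrizable space $X$. No group structure on $X$ is assumed, and $\Gamma$ may have torsion.

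\subsection{From independence to averages} \label{SS-to averages}

An independence set controls an orbit only at a small proportion of the sites. In $\cM(X)$ we can take convex combinations, and this gives some control at every site.

\begin{lemma} \label{L-witness}
Let $f\in C(X)$, and suppose that $f(x_+)>f(x_-)$ for some $(x_+,x_-)\in\IE_2(X)$. Then there is a $b>0$ with the following property. For each $F\in\cF(\Gamma)$ there are measures $\nu_\psi\in\cM(X)$, indexed by $\psi\in\{\pm1\}^F$, such that
$$\Eb_\psi\,\psi(s)\nu_\psi(f\circ s)\ge b\quad\text{for every } s\in F.$$
\end{lemma}
\begin{proof}
Choose $\beta>0$ and neighborhoods $U_\pm$ of $x_\pm$ such that $f(y_+)-f(y_-)\ge2\beta$ whenever $y_\pm\in U_\pm$. Let $c>0$ be the independence density of $(U_+,U_-)$. We claim that $b=c\beta/2$ works.

Given $F$, take $L\in\cF(\Gamma)$ with $|L\setminus sL|\le c|L|/2$ for all $s\in F$. Take an independence set $J\subseteq L$ for $(U_+,U_-)$ with $|J|\ge c|L|$. For $\gamma\in L$ the set $J_\gamma=J\gamma^{-1}\cap F$ is again an independence set, and for each $s\in F$ we have
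\begin{align} \label{E-spread}
|\{\gamma\in L:s\in J_\gamma\}|=|sL\cap J|\ge|J|-|L\setminus sL|\ge c|L|/2.
\end{align}
For $\gamma\in L$ and $\psi\in\{\pm1\}^F$, choose a point $x_{\gamma,\psi}$ with $sx_{\gamma,\psi}\in U_{\psi(s)}$ for all $s\in J_\gamma$. We make this choice depend only on $\gamma$ and $\psi|_{J_\gamma}$. Put
$$\nu_\psi=\frac1{|L|}\sum_{\gamma\in L}\delta_{x_{\gamma,\psi}}.$$

Fix $s\in F$, and pair each $\psi$ with the map obtained by reversing its sign at $s$. If $s\notin J_\gamma$, then the two maps give the same point, so $\Eb_\psi\,\psi(s)f(sx_{\gamma,\psi})=0$. If $s\in J_\gamma$, then this average is at least $\beta$. The claim now follows from \eqref{E-spread}.
\end{proof}

\subsection{From averages to independence} \label{SS-to independence}

The reverse passage rests on the combinatorial lemma of Li and Liu. We state the case $k=2$, $p=\infty$ of \cite[Lemma 3.19]{LL}, with the two colors named $\pm1$.

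\begin{lemma} \label{L-LL}
Let $0<r<R\le C$. There are $c,N,\delta>0$ and a finite set $T$ of pairs $(t_+,t_-)\in\Rb^2$, each satisfying $t_++t_-\ge2r$, with the following property. Let $Z$ be a finite set with $|Z|\ge N$, and let $\sR\subseteq\{\pm1\}^Z$ with $|\sR|\ge2^{|Z|}e^{-\delta|Z|}$. For each $\psi\in\sR$, let $f_\psi:Z\to[-C,C]$ have average at least $R$. Then there are $J\subseteq Z$ with $|J|\ge c|Z|$ and $(t_+,t_-)\in T$ such that every $\sigma:J\to\{\pm1\}$ extends to some $\psi\in\sR$ with $f_\psi(z)\ge t_{\sigma(z)}$ for all $z\in J$.
\end{lemma}

\begin{proposition} \label{P-few patterns}
Let $f\in C(X)$ and $R>0$, and suppose that $f(x_+)-f(x_-)<2R$ for all $(x_+,x_-)\in\IE_2(X)$. Put
$$\sR_n=\Big\{\psi\in\{\pm1\}^{F_n}:\max_{x\in X}\sum_{s\in F_n}\psi(s)f(sx)\ge R|F_n|\Big\}.$$
Then there is a $\delta>0$ such that $|\sR_n|<2^{|F_n|}e^{-\delta|F_n|}$ for all large $n$.
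\end{proposition}
\begin{proof}
Since $\IE_2(X)$ is compact, there is an $r\in(0,R)$ with $f(x_+)-f(x_-)<2r$ for all IE-pairs. Take $c,N,\delta$ and $T$ from Lemma~\ref{L-LL} for $r$, $R$ and $C=\max(\|f\|,R)$.

Suppose that $|\sR_n|\ge2^{|F_n|}e^{-\delta|F_n|}$ for infinitely many $n$, and consider such an $n$ with $|F_n|\ge N$. For $\psi\in\sR_n$, choose a point $x_\psi$ attaining the maximum and put $f_\psi(s)=\psi(s)f(sx_\psi)$. Lemma~\ref{L-LL} gives $J\subseteq F_n$ with $|J|\ge c|F_n|$ and $(t_+,t_-)\in T$ such that $J$ is an independence set for the closed sets
$$A_+=\{f\ge t_+\},\qquad A_-=\{f\le-t_-\}.$$
As $T$ is finite, one pair $(t_+,t_-)$ occurs for infinitely many $n$. By Theorem~\ref{T-IE basic}.\eqref{i-limit}, the corresponding $(A_+,A_-)$ has independence density at least $c$. By Theorem~\ref{T-IE basic}.\eqref{i-exists} there is an IE-pair $(x_+,x_-)\in A_+\times A_-$. Then $f(x_+)-f(x_-)\ge t_++t_-\ge2r$, contrary to the choice of $r$.
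\end{proof}

For $\Zb^d$-actions the next statement is in \cite{FFRS, FSV}.

\begin{corollary} \label{C-zero entropy}
If $\htop(X)=0$, then $\Gamma\curvearrowright X$ is not Bohr chaotic.
\end{corollary}
\begin{proof}
Every IE-pair lies on the diagonal, so Proposition~\ref{P-few patterns} applies to all $f\in C(X)$ and all $R>0$. Let $w:\Gamma\to\{\pm1\}$ have independent uniformly distributed values. Since $|F_n|\ge n$, the series $\sum_ne^{-\delta|F_n|}$ converges for every $\delta>0$. We apply the Borel--Cantelli lemma for $\pm f$, with $f$ in a countable dense subset of $C(X)$ and $R$ rational. It follows that, almost surely,
$$\lim_{n\to\infty}\max_{x\in X}\frac1{|F_n|}\Big|\sum_{s\in F_n}w_sf(sx)\Big|=0$$
for all $f$ in that subset, and hence for all $f\in C(X)$. Any such $w$ is a nontrivial weight which correlates with no observable.
\end{proof}

\subsection{Fully independent functions} \label{SS-full}

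By the compactness of $\cM(X)$, a function $f$ is fully independent with constant $\kappa$ as soon as, for each $F\in\cF(\Gamma)$ and each $\sigma:F\to\{\pm1\}$, some $\nu$ satisfies \eqref{E-full} for all $s\in F$.

\begin{lemma} \label{L-full to Bohr}
Let $f\in C(X)$ be fully independent with constant $\kappa$. For every weight $w$ and every sequence $(E_n)$ in $\cF(\Gamma)$, there is an $x\in X$ with
$$\limsup_{n\to\infty}\frac1{|E_n|}\Big|\sum_{s\in E_n}w_sf(sx)\Big|\ge\frac\kappa2\limsup_{n\to\infty}\frac1{|E_n|}\sum_{s\in E_n}|w_s|.$$
In particular, $\Gamma\curvearrowright X$ is Bohr chaotic.
\end{lemma}
\begin{proof}
Denote the upper limit on the right by $a$. After replacing $w$ by $iw$ if necessary, the weight $v=\re w$ satisfies $\limsup_n|E_n|^{-1}\sum_{s\in E_n}|v_s|\ge a/2$. Choose $\sigma:\Gamma\to\{\pm1\}$ with $v_s=\sigma(s)|v_s|$, and let $\nu$ be as in \eqref{E-full}. The functions $g_n=|E_n|^{-1}\sum_{s\in E_n}v_s\,f\circ s$ are uniformly bounded, and
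$$\nu(g_n)\ge\frac{\kappa}{|E_n|}\sum_{s\in E_n}|v_s|.$$
Fatou's lemma gives $\nu(\limsup_ng_n)\ge\kappa a/2$. Thus $\limsup_ng_n(x)\ge\kappa a/2$ for some $x$. Since $g_n(x)$ is the real part of $|E_n|^{-1}\sum_{s\in E_n}w_sf(sx)$, the lemma follows.
\end{proof}

\section{Actions on compact groups} \label{S-algebraic}

In this section $X$ is a compact metrizable group, $\alpha$ is an action of $\Gamma$ on $X$ by automorphisms, and $\IE(X)$ refers to $\alpha$. For an irreducible unitary representation $\pi:X\to{\rm U}(k)$ we put
$$\pi_s=\pi\circ\alpha_s,\qquad H_\pi=\{s\in\Gamma:\pi_s\cong\pi\}.$$
Each $\pi_s$ is irreducible, $H_\pi$ is the stabilizer of the class of $\pi$, and $\pi_s\cong\pi_t$ if and only if $st^{-1}\in H_\pi$.

\subsection{Convolving the witnesses} \label{SS-convolution}

The next lemma is the main step. Its measures $\lambda_z$ take the place of Riesz products, and they require no dissociate set.

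\begin{lemma} \label{L-convolution}
Suppose that $\pi$ is nontrivial on $\IE(X)$. Then $H_\pi$ is finite, and there is a $b\in(0,1]$ with the following property. For each $F\in\cF(\Gamma)$ there are numbers $q_{s,t}\ge0$, for $s,t\in F$, with $q_{s,s}\ge b^2$, such that for every $\rho\in(0,1]$ and every continuous $z:X\to[-\rho,\rho]^F$ there is a $\lambda_z\in\cM(X)$ satisfying:
\begin{enumerate}
\item for every $s\in F$,
$$\Big\|\int_X\pi_s\,d\lambda_z-\sum_{t\in F}q_{s,t}\int_Xz_t\pi_s\,d\rmm\Big\|\le\rho^2;$$
\item $\lambda_z$ has a density $D$ with respect to $\rmm$, and $\int_XD^2\,d\rmm\le e^{\rho^2|F|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $f=\frac1k\re\tr\pi$, so that $|f|\le1$. Take $x_0\in\IE(X)$ with $\pi(x_0)\ne I$. Then $(e_X,x_0)$ is an IE-pair and $f(e_X)=1>f(x_0)$. Let $b$ be given by Lemma~\ref{L-witness} for $f$ and the action $\alpha$; necessarily $b\le1$. Fix $F$, and let $\nu_\psi$ be the corresponding measures. For $s\in F$ and $A\subseteq F$ we set
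$$\Phi_s(\psi)=\int_X\pi_s\,d\nu_\psi,\qquad Q_{s,A}=\frac1k\tr\big(\widehat\Phi_s(A)^*\,\widehat\Phi_s(A)\big)\ge0,$$
and we put $q_{s,t}=Q_{s,\{t\}}$. Since $\|\Phi_s(\psi)\|\le1$, Parseval's identity gives
\begin{align} \label{E-Parseval}
\sum_{A\subseteq F}Q_{s,A}=\Eb_\psi\,\frac1k\tr\big(\Phi_s(\psi)^*\Phi_s(\psi)\big)\le1.
\end{align}
By the choice of the measures $\nu_\psi$ we have $\frac1k\re\tr\widehat\Phi_s(\{s\})\ge b$. The Cauchy--Schwarz inequality then gives $q_{s,s}\ge b^2$.

If $\pi_s\cong\pi_t$, then $\Phi_s$ and $\Phi_t$ are conjugate by a fixed unitary matrix, whence $q_{s,t}=q_{t,t}\ge b^2$. So \eqref{E-Parseval} shows that $|F|\le b^{-2}$ whenever $F\subseteq H_\pi$. Thus $H_\pi$ is finite.

We now construct $\lambda_z$. For $y\in X$ and $\psi,\psi'\in\{\pm1\}^F$, put
$$W(y,\psi,\psi')=\prod_{t\in F}\big(1+z_t(y)\psi(t)\psi'(t)\big)=\sum_{A\subseteq F}z(y)^A\psi^A\psi'^A.$$
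This function is nonnegative, and for each $y$ its average over $(\psi,\psi')$ is $1$. Hence the formula
\begin{align*}
\lambda_z(h)=\Eb_{\psi}\Eb_{\psi'}\int_{X^4}&h(vu^{-1}u'v^{-1}y)\,W(y,\psi,\psi')\\
&\quad d\nu_\psi(u)\,d\nu_{\psi'}(u')\,d\rmm(v)\,d\rmm(y)
\end{align*}
defines a probability measure on $X$.

Let $s\in F$. We have
$$\pi_s(vu^{-1}u'v^{-1}y)=\pi_s(v)\,\pi_s(u)^*\pi_s(u')\,\pi_s(v)^*\,\pi_s(y).$$
Integration in $u$ and $u'$ replaces $\pi_s(u)^*\pi_s(u')$ by $\Phi_s(\psi)^*\Phi_s(\psi')$. Averaging this against $W$ over $(\psi,\psi')$ yields $\sum_Az(y)^A\widehat\Phi_s(A)^*\widehat\Phi_s(A)$. By Schur's lemma, integration in $v$ replaces each matrix $B$ by $\frac1k\tr(B)I$. Therefore
$$\int_X\pi_s\,d\lambda_z=\sum_{A\subseteq F}Q_{s,A}\int_Xz(y)^A\pi_s(y)\,d\rmm(y).$$
The term with $A=\emptyset$ vanishes, because $\pi_s$ is irreducible and nontrivial. By \eqref{E-Parseval}, the terms with $|A|\ge2$ have total norm at most $\rho^2$. This proves (1).

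Finally, $\lambda_z$ is an average of left translates of the measures $W(\cdot,\psi,\psi')\,\rmm$, in which $(\psi,\psi')$ is uniformly distributed. Translation preserves $L^2$ norms, so Jensen's inequality gives
$$\int_XD^2\,d\rmm\le\Eb_\psi\Eb_{\psi'}\int_XW(y,\psi,\psi')^2\,d\rmm(y)=\int_X\prod_{t\in F}(1+z_t^2)\,d\rmm\le e^{\rho^2|F|}.$$
This proves (2).
\end{proof}

Whenever Lemma~\ref{L-convolution} is in use, we write
$$\rho_0=\frac{b^2}{4k^2}.$$

\subsection{Proof of Theorem~\ref{T-Sidon main}} \label{SS-proof Sidon}

\begin{proof}[Proof of Theorem~\ref{T-Sidon main}]
(1). The stabilizer is finite by Lemma~\ref{L-convolution}. Let $F\in\cF(\Gamma)$ be such that the $\pi_s$, for $s\in F$, are pairwise inequivalent. Let $c_s$ be $k\times k$ matrices, and put $P=\sum_{s\in F}\tr(c_s\pi_s)$. Choose unitary matrices $U_s$ with $\tr(c_sU_s)=\|c_s\|_1$, and set
$$\zeta_t(y)=\frac1k\tr\big(U_t\pi_t(y)^*\big).$$
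Then $|\zeta_t|\le1$. By the orthogonality relations, $\int_X\zeta_t\pi_s\,d\rmm$ equals $U_s/k^2$ if $t=s$, and vanishes otherwise.

For $\omega\in\{\pm1,\pm i\}$, put $z^{(\omega)}_t=\rho_0\re(\omega\zeta_t)$. Note that $\frac14\sum_\omega\bar\omega z^{(\omega)}_t=\rho_0\zeta_t/2$. The complex measure $\lambda=\frac14\sum_\omega\bar\omega\lambda_{z^{(\omega)}}$ has total variation at most $1$, and Lemma~\ref{L-convolution}.(1) gives
$$\Big\|\int_X\pi_s\,d\lambda-\frac{\rho_0q_{s,s}}{2k^2}U_s\Big\|\le\rho_0^2\quad\text{for all } s\in F.$$
Since $\rho_0q_{s,s}/(2k^2)\ge2\rho_0^2$, we obtain
$$\max_{x\in X}|P(x)|\ge\re\lambda(P)\ge\rho_0^2\sum_{s\in F}\|c_s\|_1.$$
Thus the orbit satisfies \eqref{E-Sidon} with $K=\rho_0^{-2}$.

(2). By Lemma~\ref{L-IE group}, $\pi(x_+)=\pi(x_-)$ for every IE-pair $(x_+,x_-)$. So Proposition~\ref{P-few patterns} applies, with $R=\varepsilon/(2k)$, to the real and imaginary parts of the entries of $\pi$ and to their negatives. Suppose that $\psi$ lies in none of the resulting $4k^2$ sets $\sR_n$. Then, for every $x$, the Hilbert--Schmidt norm of $\sum_{s\in F_n}\psi(s)\pi(sx)$ is at most $\varepsilon|F_n|$. After decreasing $\delta$ to absorb the factor $4k^2$, we obtain (2).

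It remains to prove the converse of (1). Suppose that $H_\pi$ is finite and that the orbit satisfies \eqref{E-Sidon}. The function $\tr\pi_s$ depends only on the coset $H_\pi s$. Applying \eqref{E-Sidon} to scalar matrices, we get
$$\max_{x\in X}\Big\|\sum_{s\in F_n}\psi(s)\pi(sx)\Big\|\ge\frac1K\sum_{E\in H_\pi\backslash\Gamma}\Big|\sum_{s\in E\cap F_n}\psi(s)\Big|.$$
At least $|F_n|/|H_\pi|$ cosets meet $F_n$, and each of them contributes at least $1$ to the mean of the last sum. So the mean of the left side is at least $|F_n|/(K|H_\pi|)$. If $\pi$ were trivial on $\IE(X)$, then by (2) this mean would be $o(|F_n|)$.
\end{proof}

\begin{remark} \label{R-Pisier}
Pisier proved that a set $\Lambda$ of characters of a compact abelian group is a Sidon set if and only if, for some $\eta>0$, every finite $E\subseteq\Lambda$ admits $e^{\eta|E|}$ points which are $\eta$-separated for the pseudometric $\max_{\chi\in E}|\chi(x)-\chi(y)|$ \cite{Pisier83}. Independence sets supply such points, because the independence density is an infimum over all finite sets. This gives another proof of Theorem~\ref{T-Sidon main}.(1) for abelian $X$. Lemma~\ref{L-convolution} also covers nonabelian groups, and it provides the positive measures with controlled density which we need next.
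\end{remark}

\subsection{Proofs of Theorems~\ref{T-Bohr main} and \ref{T-deviation}} \label{SS-proof Bohr}

For the rest of this subsection, assume that $\Gamma$ is torsion-free, and let $sx=a_s\alpha_s(x)$ be an affine action with linear part $\alpha$.

\begin{lemma} \label{L-prescribed}
Suppose that $\pi$ is nontrivial on $\IE(X)$, and put $f=\frac1k\re\tr\pi$. Let $F\in\cF(\Gamma)$, let $\sigma:F\to\{\pm1\}$, and let $0<\rho\le\rho_0$. Then there is a $\lambda\in\cM(X)$ such that
$$\sigma(s)\int_Xf(sx)\,d\lambda(x)\ge\rho\rho_0\quad\text{for all } s\in F,$$
and $\lambda$ has a density $D$ with $\int_XD^2\,d\rmm\le e^{\rho^2|F|}$.
\end{lemma}
\begin{proof}
The group $H_\pi$ is finite, hence trivial. So the $\pi_s$ are pairwise inequivalent. Suppose that $\pi_t$ is equivalent to the complex conjugate $\bar\pi_s$, and put $\gamma=ts^{-1}$. Then $\pi_\gamma\cong\bar\pi$, so $\pi_{\gamma^2}\cong\pi$. Thus $\gamma^2$ is the identity, and $t=s$.

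Write $f_s(x)=f(sx)$. We have
\begin{align} \label{E-coefficient}
f_s=\re\tr(c_s\pi_s),\quad\text{where } c_s=\pi(a_s)/k \text{ and } \|c_s\|_1=1.
\end{align}
So $f_s$ is a combination of matrix coefficients of $\pi_s$ and $\bar\pi_s$. By the previous paragraph, the functions $f_s$ are pairwise orthogonal in $L^2(\rmm)$. Affine maps preserve $\rmm$, and $\int_X(\tr\pi)^2\,d\rmm\in\{0,1\}$. Hence
$$\int_Xf_s^2\,d\rmm=\int_Xf^2\,d\rmm=\frac{1}{2k^2}\Big(1+\int_X(\tr\pi)^2\,d\rmm\Big)\ge\frac1{2k^2}.$$

Put $z_t=\rho\sigma(t)f_t$, and let $\lambda=\lambda_z$ be given by Lemma~\ref{L-convolution}. The functions $z_t$ are real. So part (1) of that lemma and \eqref{E-coefficient} give
$$\Big|\lambda(f_s)-\rho\sigma(s)q_{s,s}\int_Xf_s^2\,d\rmm\Big|\le\rho^2.$$
Therefore $\sigma(s)\lambda(f_s)\ge2\rho\rho_0-\rho^2\ge\rho\rho_0$. The bound on $D$ is part (2) of the same lemma.
\end{proof}

We can now prove our first main result.

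\begin{proof}[Proof of Theorem~\ref{T-Bohr main}]
(1)$\Longrightarrow$(2). The linear part has positive entropy, so $\IE(X)$ contains a point other than $e_X$, by Lemma~\ref{L-IE group}. By the Peter--Weyl theorem, some irreducible representation $\pi$ is nontrivial at this point. Lemma~\ref{L-prescribed}, with $\rho=\rho_0$, shows that $\frac1k\re\tr\pi$ is fully independent with constant $\rho_0^2$.

(2)$\Longrightarrow$(3) is Lemma~\ref{L-full to Bohr}, and (3)$\Longrightarrow$(1) is Corollary~\ref{C-zero entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-deviation}]
Take $\pi$ and $f=\frac1k\re\tr\pi$ as in the preceding proof. Given $F$, $\sigma$ and $t$, put
$$G(x)=\frac1{|F|}\sum_{s\in F}\sigma(s)f(sx),\qquad B=\{G\ge t\}.$$

For the lower bound, let $0<t\le\rho_0^2/2$, and apply Lemma~\ref{L-prescribed} with $\rho=2t/\rho_0$. Then $\lambda(G)\ge2t$. Since $G\le1$, we have $\lambda(B)\ge t$. By the Cauchy--Schwarz inequality,
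$$t^2\le\lambda(B)^2\le\rmm(B)\int_XD^2\,d\rmm\le\rmm(B)\,e^{4t^2|F|/\rho_0^2}.$$

For the upper bound we use Rudin's argument for Sidon sets \cite{Rudin}. With $c_s$ as in \eqref{E-coefficient}, put
$$P=\sum_{s\in F}\sigma(s)\tr(c_s\pi_s),\qquad P_\psi=\sum_{s\in F}\psi(s)\sigma(s)\tr(c_s\pi_s)$$
for $\psi\in\{\pm1\}^F$. Then $|F|G=\re P$. The $\pi_s$ are pairwise inequivalent and satisfy \eqref{E-Sidon} with $K=\rho_0^{-2}$. By the Hahn--Banach theorem, there is a complex measure $\tau_\psi$ of total variation at most $K$ with $\int_X\pi_s\,d\tau_\psi=\psi(s)I$ for all $s\in F$. Then $P(x)=\int_XP_\psi(xy)\,d\tau_\psi(y)$, so $\|P\|_{L^p}\le K\|P_\psi\|_{L^p}$.

Let $p\ge2$. We average the $p$-th powers of the last inequality over $\psi$, and apply Khintchine's inequality at each point. As $|\tr(c_s\pi_s)|\le1$, this gives
$$\|P\|_{L^p}\le K\sqrt{p|F|}.$$
Now take $p=t^2|F|/(eK)^2$. If $p\ge2$, then Markov's inequality yields $\rmm(B)\le e^{-p}$. In all cases, therefore, $\rmm(B)\le e^{2-p}$. Both bounds in the theorem hold with $C=(eK)^2$.
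\end{proof}

\subsection{Principal actions, and an example with torsion} \label{SS-principal}

\begin{proof}[Proof of Corollary~\ref{C-principal}]
By the theorem of Lind, Schmidt and Ward \cite{LSW}, $\htop(X_g)$ is the logarithmic Mahler measure of $g$. So (1) and (2) are equivalent by Theorem~\ref{T-Bohr main}.

Let $\chi$ be the character of $X_g$ given by the class of $1$ in $R_d/gR_d$. Its translates are the images of the monomials, and they separate the points of $X_g$. Since $\IE(X_g)$ is invariant, $\chi$ is nontrivial on $\IE(X_g)$ exactly when $\IE(X_g)$ contains a point other than the identity. By Lemma~\ref{L-IE group}, this is equivalent to (1). By Theorem~\ref{T-Sidon main} it is also equivalent to (3), since finite subgroups of $\Zb^d$ are trivial.
\end{proof}

\begin{example} \label{E-torsion}
Let $\Gamma=\Zb\times\Zb/2\Zb$ and $F_n=\{0,\dots,n-1\}\times\Zb/2\Zb$. Let $\Gamma$ act on $(\Zb/2\Zb)^\Zb$ by automorphisms, with the first factor acting by the shift and the second acting trivially. The entropy is $\frac12\log2$. For the nontrivial weight $w_{(j,i)}=(-1)^i$, every sum $\sum_{s\in F_n}w_sf(sx)$ vanishes. So this action is not Bohr chaotic, and Theorem~\ref{T-Bohr main} does not extend to all amenable groups. In this example every character has a nontrivial stabilizer.
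\end{example}

\section{Bohr chaoticity of $\cM(X)$} \label{S-induced}

In this section $\Gamma$ is torsion-free and acts continuously on a compact metrizable space $X$. There is now no multiplication with which to combine two witnesses, so we keep them as two coordinates.

\begin{lemma} \label{L-Sinai}
If $\htop(X)>0$, then there are an invariant $\mu\in\cM(X)$ and a bounded Borel function $\xi:X\to\Rb$, with $\mu(\xi)=0$ and $\mu(\xi^2)=1$, such that the functions $\xi\circ s$, for $s\in\Gamma$, are independent under $\mu$.
\end{lemma}
\begin{proof}
By the variational principle \cite{KL16} and ergodic decomposition, there is an ergodic invariant measure $\mu$ of positive entropy. An ergodic action of an amenable group with positive entropy has finite stabilizers almost everywhere; this is due to Weiss (see \cite{Meyerovitch}). Since $\Gamma$ is torsion-free, the action on $(X,\mu)$ is free. By the Ornstein--Weiss version of Sinai's theorem \cite{OW}, a free ergodic action of $\Gamma$ factors onto every Bernoulli shift of smaller entropy. We take such a shift with a nontrivial two-point base, and let $\xi$ be the pullback of the coordinate at the identity, centered and normalized.
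\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-induced main}]
(1)$\Longrightarrow$(2). Let $\mu$ and $\xi$ be as in Lemma~\ref{L-Sinai}, and put $\rho=\|\xi\|_\infty^{-2}\le1$. The functions $\xi_A=\prod_{t\in A}\xi\circ t$, for finite $A\subseteq\Gamma$, are orthonormal in $L^2(\mu)$. Choose $f\in C(X)$ with $\|f-\xi\|_{L^2(\mu)}\le1/4$. Subtracting its mean, we may assume that $\mu(f)=0$.

Given $F\in\cF(\Gamma)$ and $\sigma:F\to\{\pm1\}$, the formula
$$d\lambda(x,y)=\prod_{t\in F}\big(1+\rho\,\sigma(t)\xi(tx)\xi(ty)\big)\,d\mu(x)\,d\mu(y)$$
defines a probability measure on $X^2$. For $s\in F$, expanding the product gives
$$\int_{X^2}f(sx)f(sy)\,d\lambda(x,y)=\sum_{A\subseteq F}\rho^{|A|}\sigma^A\langle f\circ s,\xi_A\rangle^2.$$
The term with $A=\emptyset$ vanishes. For $A=\{s\}$ the inner product is at least $3/4$. For every other $A$ it equals $\langle(f-\xi)\circ s,\xi_A\rangle$, and by Bessel's inequality the squares of these numbers have sum at most $1/16$. Hence
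$$\sigma(s)\int_{X^2}f(sx)f(sy)\,d\lambda(x,y)\ge\frac{9\rho}{16}-\frac{\rho}{16}=\frac\rho2$$
for all $s\in F$. This proves (2).

(2)$\Longrightarrow$(3) is Lemma~\ref{L-full to Bohr}.

(3)$\Longrightarrow$(4). The map $(x,y)\mapsto\frac13\delta_x+\frac23\delta_y$ is an equivariant embedding of $X^2$ into $\cM(X)$. By the Tietze theorem, every continuous function on its image extends to $\cM(X)$.

(4)$\Longrightarrow$(1). Suppose that $\htop(X)=0$, so that $\IE_2(X)$ lies in the diagonal. By \cite[Theorem 1.1]{LL}, $\IE_2(\cM(X))$ is the closed convex hull of $\IE_2(X)$ in $\cM(X)^2$, so it also lies in the diagonal. Thus $\htop(\cM(X))=0$, which is the theorem of Glasner and Weiss \cite{GW}. By Corollary~\ref{C-zero entropy}, $\Gamma\curvearrowright\cM(X)$ is not Bohr chaotic.
\end{proof}

\end{document}
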